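\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\MIN}{\operatorname{MIN}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sa}{\mathrm{sa}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Arrowhead dilations and Jensen's inequality]{Arrowhead dilations and Jensen's inequality for separately convex noncommutative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Humeniuk proved that separately convex noncommutative (nc) functions satisfy Jensen's inequality for ucp maps ``of Fubini type'', and asked whether the ucp maps satisfying this inequality are described by an independence condition. We determine these maps, for both matrix-valued and scalar-valued functions. In the matrix-valued case they are exactly the maps with a dilation in which every variable is a block arrowhead matrix. No continuity of the functions is needed. In two variables the condition is just $\mu(ab)=\mu(a)\mu(b)$, for affine functions $a$ and $b$ of the two variables. It follows that separate convexity and $xy$-convexity coincide for all free functions on a product of two matrix convex sets. In three or more variables, the class cannot be described by identities between moments, nor by moments of bounded order.
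\end{abstract}

\subjclass[2010]{46A55, 46L07, 47A20}
\keywords{noncommutative convexity, Jensen inequality, separate convexity, dilations, completely positive maps}

\maketitle

\section{Introduction}\label{sec:intro}

In the noncommutative Choquet theory of Davidson and Kennedy \cite{DK}, a compact nc convex set $K$ carries a C*-algebra $C(K)$ of continuous nc functions, and unital completely positive (ucp) maps $\mu:C(K)\to B(H)$ take the place of probability measures. Each such map has a barycenter $\bary(\mu)\in K$, and each continuous nc convex function $f$ satisfies Jensen's inequality
\begin{equation}\label{eq:jensen}
f(\bary(\mu))\le \mu(f).
\end{equation}

When $K=K_1\times\cdots\times K_d$ and $f$ is only convex in each variable separately, \eqref{eq:jensen} becomes a restriction on $\mu$. Classically, product measures meet this restriction, but so do many others. The full class consists of the \emph{laminates}, the limits of measures obtained by repeatedly splitting point masses along coordinate directions. See Pedregal \cite{Ped} for this duality in the setting of rank-one convexity, and Tartar \cite{Tar} for separate convexity.

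The noncommutative problem was taken up by Humeniuk \cite{Hum}. He showed that $C(K)$ is the unital free product of the algebras $C(K_l)$. His main result \cite[Theorem 4.10]{Hum} is that \eqref{eq:jensen} holds when $f$ is bounded, upper semicontinuous and separately nc convex, and $\mu$ is \emph{of Fubini type}. Roughly, this means that $\mu$ can be dilated to a $\ast$-homomorphism one algebra at a time. Examples include the free product maps of Boca \cite{Boca}, and hence the conditionally free maps of M\l{}otkowski \cite{Mlo}. We know of no later enlargement of this class.

A related line of work concerns $\Gamma$-convexity \cite{JKMMP1,KMS,Pas}. A function of two tuples of matrices is \emph{$xy$-convex} if it satisfies Jensen's inequality for all compressions that preserve the products $X_iY_j$. Extending work of Jury, Klep, Mancuso, McCullough and Pascoe \cite{JKMMP2}, Balasubramanian, Hotwani and McCullough \cite[Proposition 1.3]{BHM} proved that a \emph{polynomial} which is separately convex \emph{everywhere} is $xy$-convex.

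\subsection{Main Results}
We give a condition on $\mu$ which is both necessary and sufficient. Say that $\mu:C(K)\to B(H)$ is \emph{of arrowhead type} if it is the compression to $H$ of a representation $\pi$ on a space
\[
L=L_0\oplus L_1\oplus\cdots\oplus L_d,\qquad L_0=H,
\]
whose coordinate projections $P_i$ satisfy
\[
P_i\pi(a)P_j=0\quad\text{for all affine $a\in A(K_l)$, whenever $i,j,l$ are distinct.}
\]
So the $l$th variable is block diagonal apart from its $l$th row and column. In contrast with a Fubini chain, the blocks come in no order, and only affine functions are constrained.

\begin{thm}\label{thm:main}
Let $K=K_1\times\cdots\times K_d$ be a product of compact nc convex sets. For a ucp map $\mu:C(K)\to B(H)$, the following are equivalent.
\begin{itemize}
\item[(i)] Jensen's inequality \eqref{eq:jensen} holds for every matrix-valued separately nc convex function on $K$, continuous or not.
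\item[(ii)] It holds for every separately nc convex $f\in M_p(C(K))^\sa$, $p\ge1$.
\item[(iii)] $\mu$ is of arrowhead type.
\item[(iv)] $\mu$ is a limit, in the completely bounded norm, of laminates of finite order (Definition \ref{def:laminate}) with the same barycenter as $\mu$.
\end{itemize}
\end{thm}

Every map of Fubini type is of arrowhead type (Proposition \ref{prop:fubini}), and the converse fails (Example \ref{eg:measures}). Thus Theorem \ref{thm:main} removes the regularity hypothesis from \cite[Theorem 4.10]{Hum} and replaces its class of maps by the largest possible one. Condition (iii) can be tested on the minimal Stinespring dilation of $\mu$ (Proposition \ref{prop:intrinsic}).

If only scalar-valued functions are allowed, as in \cite{Hum}, the exact condition is that $\mu$ be of arrowhead type one vector at a time (Corollary \ref{cor:scalar}). This is the same as (iii) for states and for $d=2$, but it is strictly weaker in general (Example \ref{eg:pauli}).

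Necessity comes from a description of the whole order that separately nc convex functions induce on completely positive maps (Theorem \ref{thm:order}). For $d=1$, that description is Davidson and Kennedy's theorem that the nc Choquet order equals the dilation order \cite[Theorem 8.5.1]{DK}.

\subsection{Connection to Free Probability}
In \cite[Question 1.3]{Hum}, Humeniuk asks whether the maps satisfying \eqref{eq:jensen} are described by some free independence condition. In two variables they are, and the condition involves only moments of order at most two.

\begin{thm}\label{thm:two}
A ucp map $\mu:C(K_1\times K_2)\to B(H)$ satisfies \eqref{eq:jensen} for all separately nc convex functions (equivalently, for all continuous scalar-valued ones) if and only if
\begin{equation}\label{eq:uncorrelated}
\mu(ab)=\mu(a)\mu(b)\qquad\text{for all } a\in A(K_1),\ b\in A(K_2).
\end{equation}
\end{thm}

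The same proof extends the theorem of \cite{BHM} from polynomials to arbitrary free functions on products of matrix convex sets (Corollary \ref{cor:xy}). With more variables the answer changes. Below, a \emph{moment} of a state is its value on a word in the coordinate functions.

\begin{thm}\label{thm:three}
Let $d\ge3$, $m\ge1$ and $K=\MIN([-2,2])^d$. There are states $\mu_t$ on $C(K)$, $0\le t\le1$, such that
\begin{itemize}
\item[(a)] every moment of $\mu_t$ is a polynomial in $t$, and the moments of order at most $2m+1$ do not depend on $t$;
\item[(b)] $\mu_t$ satisfies \eqref{eq:jensen} for all continuous scalar-valued separately nc convex functions if and only if $t\le 1/2$.
\end{itemize}
Consequently, the states satisfying Jensen's inequality are not characterized by any family of polynomial identities between moments, nor by any condition on moments of bounded order.
\end{thm}

Humeniuk also asks about independence conditions for maps of Fubini type and for free product ucp maps. Corollary \ref{cor:fubini} treats the former, up to norm closure when $d=2$. We do not address the latter.

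\section{Background}\label{sec:background}

\subsection{Noncommutative Convexity}
As in \cite{DK}, points act on Hilbert spaces of dimension at most $\kappa$, an infinite cardinal no smaller than the density character of any operator system under discussion. Throughout, $K=K_1\times\cdots\times K_d$.

Each $K_l$ is the nc state space of its operator system $A(K_l)$ of continuous nc affine functions \cite[Theorem 3.2.5]{DK}. A point of $K$ on $H$ is therefore a tuple $x=(x_1,\ldots,x_d)$ of ucp maps $x_l:A(K_l)\to B(H)$. We write $a(x)=x_l(a)$ for $a\in A(K_l)$. By \cite[Theorem 4.4.3]{DK} and \cite[Section 3]{Hum}, the algebra $C(K)\cong C(K_1)\ast\cdots\ast C(K_d)$ is generated by the $A(K_l)$, every point $x$ extends uniquely to a unital representation $\delta_x:g\mapsto g(x)$ of $C(K)$, and all unital representations arise in this way. The \emph{barycenter} of a ucp map on $C(K)$ is its tuple of restrictions to the $A(K_l)$. For a compact interval $I$, the set $\MIN(I)$ consists of the selfadjoint operators with spectrum in $I$.

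An \emph{nc function of size $p$} assigns to each point $x$ on $H$ an operator $f(x)\in M_p(B(H))$, respecting unitary equivalence and direct sums. It is \emph{scalar-valued} if $p=1$, and \emph{continuous} if $f\in M_p(C(K))$. Maps and compressions are applied entrywise. We call $f$ \emph{separately nc convex} if it is selfadjoint and, on every Hilbert space, is convex in each $x_l$ when the other variables are held fixed.

A \emph{representation} of a completely positive (cp) map $\varphi:C(K)\to B(H)$ is a pair $(x,V)$ with $\varphi=V^*\delta_xV$. By Stinespring's theorem there is a minimal one $(x_\varphi,V_\varphi)$, and every representation is unitarily equivalent to one of the form $(x_\varphi\oplus x',V_\varphi\oplus0)$. Hence $\varphi(f):=V^*f(x)V$ is well defined for every nc function $f$.

\subsection{Dilations and Notation}
A point $y$ on $L\supseteq H$ \emph{dilates} $x$ if $x=P_Hy|_H$. The dilation is \emph{trivial in the $l$th variable} if $H$ reduces $y_l$. We call it \emph{elementary} if it is trivial in all variables but at most one. The next lemma is \cite[Proposition 4.4]{Hum}, and the argument goes back to Davis \cite{Dav}. We repeat it to show that neither size nor continuity matters.

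\begin{lem}\label{lem:elementary}
A selfadjoint nc function $f$ is separately nc convex if and only if $f(x)\le P_Hf(y)|_H$ for every elementary dilation $y$ of $x$.
\end{lem}

\begin{proof}
Given an elementary dilation, let $U=2P_H-I$. The points $y$ and $UyU$ differ in at most one variable, and their midpoint has the form $x\oplus x'$. Separate convexity gives $f(x)\oplus f(x')\le\frac12(f(y)+Uf(y)U)$, and we compress to $H$. Conversely, if $y$ and $y'$ differ in one variable, then $y\oplus y'$ is an elementary dilation of $(1-s)y+sy'$ via the isometry $\xi\mapsto(\sqrt{1-s}\,\xi,\sqrt s\,\xi)$.
\end{proof}

\begin{defn}\label{def:laminate}
A ucp map $\mu:C(K)\to B(H)$ is a \emph{laminate of finite order} if $\mu=P_H\delta_y|_H$, where $y$ is obtained from $\bary(\mu)$ by finitely many successive elementary dilations.
\end{defn}

By Lemma \ref{lem:elementary}, such maps satisfy \eqref{eq:jensen} for every separately nc convex $f$.

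Finally, we recall \cite[Definition 4.8]{Hum}. A ucp map $\mu$ from a unital free product $A_1\ast\cdots\ast A_d$ to $B(H)$ is \emph{of Fubini type} if it is the compression of a representation $\pi$ on a space $L$ with the following structure. There is an increasing transfinite chain of subspaces $(H_\gamma)$ from $H$ to $L$, with $H_\beta=\overline{\bigcup_{\gamma<\beta}H_\gamma}$ at limit ordinals. For each $\gamma$, the space $H_\gamma$ reduces $P_{H_{\gamma+1}}\pi(A_l)|_{H_{\gamma+1}}$ for all $l$ but at most one.

\section{Arrowhead Dilations}\label{sec:arrowhead}

\begin{defn}\label{def:arrowhead}
A dilation $y$ on $L$ of a point $x$ on $H$ is an \emph{arrowhead dilation} if there is an orthogonal decomposition $L=L_0\oplus\cdots\oplus L_d$ with $L_0=H$, whose projections $P_i$ satisfy
\begin{equation}\label{eq:arrow}
P_i\,a(y)\,P_j=0\qquad\text{for } a\in A(K_l)\text{ and } i,j,l \text{ distinct}.
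\end{equation}
Here $0\le i,j\le d$ and $1\le l\le d$.
\end{defn}

Equivalently, $a(y)L_j\subseteq L_j\oplus L_l$ for $a\in A(K_l)$ and $j\ne l$. The maps of arrowhead type are those of the form $P_H\delta_y|_H$ with $y$ as above.

\begin{lem}\label{lem:compose}
Elementary dilations are arrowhead dilations. Finite direct sums and compositions of arrowhead dilations are arrowhead dilations.
\end{lem}

\begin{proof}
If a dilation is trivial in all variables except the $l$th, take $L_l=L\ominus H$. For direct sums, add the decompositions. Now let $y$ on $L=H\oplus L_1\oplus\cdots\oplus L_d$ be an arrowhead dilation of $x$, and let $z$ on $L\oplus M_1\oplus\cdots\oplus M_d$ be an arrowhead dilation of $y$. We use the summands $H$ and $L_i\oplus M_i$. Let $i,j,l$ be distinct and $a\in A(K_l)$. The block of $a(z)$ between $L_i$ and $L_j$ vanishes by \eqref{eq:arrow} for $y$. The blocks between $L$ and $M_j$, and between $M_i$ and $M_j$, vanish by \eqref{eq:arrow} for $z$.
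\end{proof}

\begin{prop}\label{prop:fubini}
Let $\mu:A_1\ast\cdots\ast A_d\to B(H)$ be of Fubini type, with $\pi$ and $L$ as above. Then $L=L_0\oplus\cdots\oplus L_d$ with $L_0=H$ and
\begin{equation}\label{eq:full}
P_i\pi(g)P_j=0\qquad\text{for all } g\in A_l\text{ and } i,j,l\text{ distinct}.
\end{equation}
In particular, maps of Fubini type on $C(K)$ are of arrowhead type.
\end{prop}

\begin{proof}
The space $L$ is the orthogonal sum of $H$ and the spaces $H_{\gamma+1}\ominus H_\gamma$. Give $H$ the label $0$. Give $H_{\gamma+1}\ominus H_\gamma$ a label $i\ge1$ such that step $\gamma$ is trivial on $A_l$ for all $l\ne i$. Let $L_i$ be the sum of the pieces with label $i$. Consider two pieces whose labels are distinct and different from $l$. The later one is some $H_{\gamma+1}\ominus H_\gamma$, and the earlier one lies in $H_\gamma$. Step $\gamma$ is trivial on $A_l$, so the blocks of $\pi(A_l)$ between the two pieces vanish.
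\end{proof}

An arrowhead dilation need not be minimal. Its existence is nevertheless a feasibility problem on the minimal dilation, with linear constraints on cp maps.

\begin{prop}\label{prop:intrinsic}
Let $\mu=P_H\delta_y|_H$ be the minimal representation of $\mu$, acting on $M$. Then $\mu$ is of arrowhead type if and only if there are positive operators $Q_0=P_H,Q_1,\ldots,Q_d$ on $M$ with sum $I$, and cp maps $\Phi_l=[\Phi_l^{ij}]:A(K_l)\to M_{d+1}(B(M))$, such that
\[
\Phi_l(1)=Q:=\operatorname{diag}(Q_i),\qquad \Phi_l^{ij}=0\ \ (i,j,l\text{ distinct}),\qquad \sum_j\Phi_l^{ij}(a)=Q_i\,a(y).
\]
\end{prop}

\begin{proof}
Suppose an arrowhead dilation $z$ represents $\mu$. There is an isometry $W$ that fixes $H$ and intertwines $\delta_y$ with $\delta_z$. Put $Q_i=W^*P_iW$ and $\Phi_l^{ij}(a)=W^*P_ia(z)P_jW$.

Conversely, let $L_i$ be the closed range of $Q_i$, and let $L=\bigoplus_i L_i$. Since $\Phi_l(1)=Q$, we can factor $\Phi_l=Q^{1/2}z_lQ^{1/2}$ with $z_l:A(K_l)\to B(L)$ ucp. As $Q^{1/2}$ is block diagonal and injective on $L$, the point $z$ satisfies \eqref{eq:arrow}. The isometry $W\eta=(Q_i^{1/2}\eta)_i$ identifies $H$ with $L_0$. The last constraint says that $Q^{1/2}a(z)W=Q^{1/2}Wa(y)$. Hence $W$ intertwines $\delta_y$ with $\delta_z$, and $z$ represents $\mu$.
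\end{proof}

\section{Jensen's Inequality for Separately NC Convex Functions}\label{sec:jensen}

\subsection{Sufficiency}
The idea is to impose an order on the blocks of an arrowhead dilation by tensoring its off-diagonal entries with a strictly triangular matrix. We choose that matrix to be a compression of a unitary which is almost the identity at one vector. Let $\Lambda$ be the set of cube roots of unity.

\begin{lem}\label{lem:triangular}
For each $\varepsilon>0$ there are a finite-dimensional Hilbert space $E$, a unitary $D=\sum_{\zeta\in\Lambda}\zeta\Pi_\zeta$ on $E$ with spectral projections $\Pi_\zeta$, a subspace $F\subseteq E$ with orthonormal basis $e_1,\ldots,e_N$, and a unit vector $u\in F$, such that
\begin{itemize}
\item[(a)] $C:=P_FD|_F$ maps each $e_n$ into $\spn\{e_k: k>n\}$;
\item[(b)] $\|\Pi_1u\|^2>1-\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
The open triangle with vertex set $\Lambda$ is $\{w: 1+2\re(\bar\zeta w)>0\text{ for all }\zeta\in\Lambda\}$. Let $\phi$ map the unit disc conformally onto it, with $\phi(0)=0$. Let $T$ be multiplication by $\phi$ on the Hardy space $H^2$. The Toeplitz operators
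\[
R_\zeta=\tfrac13(I+\bar\zeta T+\zeta T^*)
\]
have nonnegative symbols, so they are positive. Moreover $\sum_\zeta R_\zeta=I$ and $\sum_\zeta\zeta R_\zeta=T$. For the normalized reproducing kernel $k_w$ we have $\langle R_1k_w,k_w\rangle=\frac13(1+2\re\phi(w))$, which can be made arbitrarily close to $1$. So there is a polynomial $u$ of norm one with $\langle R_1u,u\rangle>1-\varepsilon$.

Let $F$ be the space of polynomials of degree less than $N:=1+\deg u$, with its monomial basis, and let $Q_\zeta=P_FR_\zeta|_F$. We take the Naimark dilation: let $E=\bigoplus_{\zeta\in\Lambda}F$, with coordinate projections $\Pi_\zeta$, and embed $F$ by the isometry $\eta\mapsto(Q_\zeta^{1/2}\eta)_\zeta$. Then $\|\Pi_1u\|^2=\langle R_1u,u\rangle$. Also $C=P_FT|_F$, which raises degrees because $\phi(0)=0$.
\end{proof}

Let $y$ on $L$ be an arrowhead dilation of $x$ on $H$. For $\lambda\in\Lambda^d$, define $y^\lambda\in K$ by conjugating each $y_l$ by its own unitary:
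\[
y^\lambda_l=U_l^*y_lU_l,\qquad U_l=\bar\lambda_lP_l+P_l^\perp .
\]
Note that $y^{\mathbf 1}=y$, where $\mathbf 1=(1,\ldots,1)$.

\begin{prop}\label{prop:laminate}
For each $\varepsilon>0$ there is a probability vector $(t_\lambda)_{\lambda\in\Lambda^d}$, with $t_{\mathbf 1}>(1-\varepsilon)^d$ if $\varepsilon<1$, such that
\[
\nu=\sum_\lambda t_\lambda\,P_H\delta_{y^\lambda}|_H
\]
is a laminate of finite order with barycenter $x$. The last point of the chain of elementary dilations is a finite direct sum of copies of the points $y^\lambda$.
\end{prop}

\begin{proof}
Take $E,D,F,C,u$ from Lemma \ref{lem:triangular}. For an operator $T$ on a finite-dimensional space, define a map $y_l[T]$ on $A(K_l)$ by
\[
a\mapsto \big(P_l\,a(y)P_l+P_l^\perp a(y)P_l^\perp\big)\otimes I+P_l\,a(y)P_l^\perp\otimes T+P_l^\perp a(y)P_l\otimes T^*.
\]
Let $D_l$ act as $D$ on the $l$th factor of $E^{\otimes d}$ and as the identity on the others. Put
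\[
\hat y=(y_1[D_1],\ldots,y_d[D_d])=\sum_{\lambda\in\Lambda^d}y^\lambda\otimes\Pi_{\lambda_1}\otimes\cdots\otimes\Pi_{\lambda_d}.
\]
This is a direct sum of copies of the $y^\lambda$, so it and all its compressions lie in $K$. Identify $H$ with $H\otimes u^{\otimes d}$. The compression of $\delta_{\hat y}$ to this space is $\nu$, with $t_\lambda=\prod_l\|\Pi_{\lambda_l}u\|^2$. We now go from $H\otimes u^{\otimes d}$ to $L\otimes E^{\otimes d}$ through finitely many subspaces, on which the compressions of $\hat y$ form successive elementary dilations.

\emph{Step 1.} The compression of $\hat y$ to $H\otimes F^{\otimes d}$ is $x\otimes I$, because $P_lP_0=0$ for $l\ge1$. This dilates $x$ on $H\otimes u^{\otimes d}$, trivially in all variables.

\emph{Step 2.} The compression of $\hat y$ to $L\otimes F^{\otimes d}$ is $z=(y_l[C_l])_l$, where $C_l$ acts as $C$ on the $l$th factor. For $n\in\{1,\ldots,N\}^d$, write $e_n=e_{n_1}\otimes\cdots\otimes e_{n_d}$ and $|n|=n_1+\cdots+n_d$. Starting from $H\otimes F^{\otimes d}$, adjoin the spaces $L_i\otimes e_n$, $1\le i\le d$, one at a time, in an order along which $|n|$ is nondecreasing. Let $l\ne i$, $a\in A(K_l)$ and $\xi\in L_i$. Then
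\[
a(z)(\xi\otimes e_n)=P_l^\perp a(y)\xi\otimes e_n+P_l\,a(y)\xi\otimes C_le_n.
\]
The first term lies in $L_i\otimes e_n$, by \eqref{eq:arrow}. The second lies in the sum of the spaces $L_l\otimes e_k$ with $|k|>|n|$, by Lemma \ref{lem:triangular}(a). Both terms are orthogonal to $H\otimes F^{\otimes d}$ and to all spaces adjoined before $L_i\otimes e_n$. Since $A(K_l)$ is selfadjoint, adjoining $L_i\otimes e_n$ is trivial in every variable $l\ne i$.

\emph{Step 3.} Enlarge the tensor factors from $F$ to $E$, one at a time. For $l\ne k$, the $l$th variable acts as the identity on the $k$th factor. So enlarging the $k$th factor is trivial in every variable $l\ne k$.
\end{proof}

\begin{thm}\label{thm:sufficient}
If $y$ is an arrowhead dilation of a point $x$ on $H$, then $f(x)\le P_Hf(y)|_H$ for every separately nc convex function $f$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:laminate} and Lemma \ref{lem:elementary},
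\[
f(x)\le\sum_{\lambda\in\Lambda^d}t_\lambda\,P_Hf(y^\lambda)|_H .
\]
The $3^d$ operators $f(y^\lambda)$ do not depend on $\varepsilon$, and $t_{\mathbf 1}\to1$ as $\varepsilon\to0$.
\end{proof}

\subsection{Necessity}
For cp maps $\varphi,\psi:C(K)\to B(H)$, write $\varphi\preceq\psi$ if there are a representation $(x,V)$ of $\varphi$ and an arrowhead dilation $y$ of $x$ such that $(y,V)$ represents $\psi$.

\begin{lem}\label{lem:order}
The relation $\preceq$ has the following properties.
\begin{itemize}
\item[(a)] If $\varphi\preceq\psi$, then every representation $(x,V)$ of $\varphi$ can be used in the definition.
\item[(b)] It is reflexive and transitive. It is preserved by sums, and by the maps $\varphi\mapsto T^*\varphi T$ for bounded operators $T$.
\item[(c)] If $\varphi_\gamma\preceq\psi_\gamma$ are bounded nets converging pointwise in the weak operator topology to $\varphi$ and $\psi$, then $\varphi\preceq\psi$.
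\item[(d)] If $\varphi+\rho\preceq\psi+\rho$ for some cp map $\rho$, then $\varphi\preceq\psi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose $\psi$ is represented by an arrowhead dilation $y$ of $x_\varphi\oplus x'$. By Lemma \ref{lem:compose}, $y$ is an arrowhead dilation of $x_\varphi$. For any other representation $x_\varphi\oplus x''$ of $\varphi$, use $y\oplus x''$.

(b) Transitivity follows from (a) and Lemma \ref{lem:compose}. For sums, take direct sums of the dilations. For the last claim, replace $V$ by $VT$. Reflexivity is clear.

(c) Choose witnesses $x^\gamma,V_\gamma,y^\gamma$ and $L^\gamma=\bigoplus_iL_i^\gamma$. Fix an ultrafilter $\mathcal U$ on the index set that contains all tails. The Hilbert space ultraproduct $L$ of the $L^\gamma$ is the orthogonal sum of the ultraproducts $L_i$ of the $L_i^\gamma$. The formulas $\pi(g)=(g(y^\gamma))_{\mathcal U}$ and $\sigma(g)=(g(x^\gamma))_{\mathcal U}$ define unital representations of $C(K)$ on $L$ and $L_0$. Put $V\xi=(V_\gamma\xi)_{\mathcal U}$. Then $V^*\sigma V=\varphi$ and $V^*\pi V=\psi$. The relations \eqref{eq:arrow} pass to the ultraproduct, as does $P_0\pi(a)|_{L_0}=\sigma(a)$ for $a\in A(K_l)$. Finally, restrict to the smallest closed subspace that contains $VH$ and is invariant under $\pi(C(K))$, $\sigma(C(K))P_0$ and the $P_i$. It reduces all these operators and has dimension at most $\kappa$.

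(d) By (b), for every $n\ge1$,
\[
n\varphi+\rho\preceq(n-1)\varphi+\psi+\rho\preceq\cdots\preceq n\psi+\rho .
\]
Divide by $n$ and apply (c).
\end{proof}

The iteration in (d) resembles the one behind Tartar's four-point configuration \cite{Tar}. It lets us run a separation argument in the style of Strassen \cite{Str} without constructing convex envelopes.

\begin{thm}\label{thm:order}
For cp maps $\varphi,\psi:C(K)\to B(H)$, the following are equivalent.
\begin{itemize}
\item[(i)] $\varphi\preceq\psi$.
\item[(ii)] $\varphi(f)\le\psi(f)$ for all separately nc convex functions $f$, of all sizes.
\item[(iii)] $\varphi(f)\le\psi(f)$ for all continuous separately nc convex functions $f$, of all sizes.
\end{itemize}
If $\dim H=p<\infty$, it is enough in (iii) to use functions of size $p$.
\end{thm}

\begin{proof}
Theorem \ref{thm:sufficient} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii), and suppose first that $H=\C^p$, with standard basis $(e_i)$. The formula
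\[
\hat\varphi([g_{ij}])=\sum_{i,j}\langle\varphi(g_{ij})e_j,e_i\rangle
\]
defines an additive bijection from the cp maps $C(K)\to M_p$ onto the positive functionals on $M_p(C(K))$ \cite[Chapter 6]{Pau}. It matches pointwise convergence with weak-$\ast$ convergence. If $(x,V)$ represents $\varphi$, then $\hat\varphi(g)=\langle g(x)\xi,\xi\rangle$ with $\xi=(Ve_1,\ldots,Ve_p)$. By Lemma \ref{lem:order}(b),
\[
\mathcal C=\{\hat\beta-\hat\alpha:\alpha\preceq\beta\}
\]
is a convex cone in the dual of $M_p(C(K))^\sa$.

We claim that for \emph{any} cp maps $\alpha',\beta'$ into $M_p$,
\begin{equation}\label{eq:cancel}
\hat\beta'-\hat\alpha'\in\mathcal C\quad\Longrightarrow\quad\alpha'\preceq\beta'.
\end{equation}
Indeed, suppose $\beta'-\alpha'=\beta-\alpha$ with $\alpha\preceq\beta$. Then $\alpha'+\alpha\preceq\alpha'+\beta=\beta'+\alpha$, and Lemma \ref{lem:order}(d) applies.

Next, $\mathcal C$ is weak-$\ast$ closed. Let $\theta_\gamma\to\theta$ be a bounded net in $\mathcal C$, with Jordan decompositions $\theta_\gamma=\hat\beta_\gamma-\hat\alpha_\gamma$. Then $\alpha_\gamma\preceq\beta_\gamma$ by \eqref{eq:cancel}, and both nets are bounded. Passing to a subnet along which both converge, Lemma \ref{lem:order}(c) gives $\theta\in\mathcal C$. The Krein--\v Smulian theorem now shows that $\mathcal C$ is closed.

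Suppose $\hat\psi-\hat\varphi\notin\mathcal C$. By the Hahn--Banach theorem, there is $f\in M_p(C(K))^\sa$ with $\hat\psi(f)<\hat\varphi(f)$ and $\theta(f)\ge0$ for all $\theta\in\mathcal C$. The second property gives $\langle f(x)\xi,\xi\rangle\le\langle f(y)\xi,\xi\rangle$ for every elementary dilation $y$ of a point $x$, and every $p$-tuple $\xi$ of vectors in the space of $x$. By Lemma \ref{lem:elementary}, $f$ is separately nc convex, which contradicts (iii). So $\hat\psi-\hat\varphi\in\mathcal C$, and $\varphi\preceq\psi$ by \eqref{eq:cancel}.

For general $H$, the finite-dimensional case and Lemma \ref{lem:order}(b) give $Q\varphi Q\preceq Q\psi Q$ for each finite rank projection $Q$. Let $Q$ increase to $I$ and apply Lemma \ref{lem:order}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x=\bary(\mu)$. Theorem \ref{thm:sufficient} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. If (ii) holds, then $\delta_x\preceq\mu$ by Theorem \ref{thm:order}. Applying Lemma \ref{lem:order}(a) to the representation $(x,I)$ of $\delta_x$ gives (iii).

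If (iii) holds, the laminates in Proposition \ref{prop:laminate} satisfy $\|\nu-\mu\|_{cb}\le2(1-t_{\mathbf 1})$, which gives (iv). Finally, (iv) implies (ii) by Lemma \ref{lem:elementary} and passage to the limit.
\end{proof}

\begin{cor}\label{cor:scalar}
A ucp map $\mu:C(K)\to B(H)$ satisfies \eqref{eq:jensen} for all scalar-valued separately nc convex functions (equivalently, for all continuous ones) if and only if, for each $\xi\in H$, there is a map $\nu$ of arrowhead type with $\bary(\nu)=\bary(\mu)$ and
\[
\langle\nu(g)\xi,\xi\rangle=\langle\mu(g)\xi,\xi\rangle\qquad\text{for all }g\in C(K).
\]
For a state $\mu$, this means that $\mu$ is of arrowhead type.
\end{cor}

\begin{proof}
Let $x=\bary(\mu)$. Apply Theorem \ref{thm:order} with $p=1$ to the functionals $\langle\delta_x(\cdot)\xi,\xi\rangle$ and $\langle\mu(\cdot)\xi,\xi\rangle$. By Lemma \ref{lem:order}(a), we may use the representation $(x,\xi)$ of the first.
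\end{proof}

\section{Connection to Free Probability}\label{sec:free}

\subsection{Two variables}
For $d=2$, the relations \eqref{eq:arrow} say only that $P_2a(y)P_0=0$ for $a\in A(K_1)$ and $P_1b(y)P_0=0$ for $b\in A(K_2)$.

\begin{lem}\label{lem:two}
Let $S_1,S_2$ be selfadjoint sets of operators on $L\supseteq H$. There is a decomposition $L=H\oplus L_1\oplus L_2$ with $S_lH\subseteq H\oplus L_l$ for $l=1,2$ if and only if $P_Hab|_H=P_HaP_Hb|_H$ for all $a\in S_1$ and $b\in S_2$.
\end{lem}

\begin{proof}
The identities say that $P_H^\perp S_1H$ is orthogonal to $P_H^\perp S_2H$. If they hold, let $L_1$ be the closed span of the first set and $L_2=L\ominus(H\oplus L_1)$. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
If \eqref{eq:uncorrelated} holds, then by Lemma \ref{lem:two} any Stinespring dilation of $\mu$ is an arrowhead dilation, and Theorem \ref{thm:sufficient} applies. Conversely, for selfadjoint $a\in A(K_1)$ and $b\in A(K_2)$, the four functions $\pm(ab+ba)$ and $\pm i(ab-ba)$ are separately affine. Jensen's inequality for these functions gives \eqref{eq:uncorrelated}.
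\end{proof}

\begin{eg}\label{eg:measures}
A probability measure on $[-1,1]^2$ defines a state on $C(\MIN([-1,1])^2)$ by integration over scalar points. By Proposition \ref{prop:fubini} and Lemma \ref{lem:two}, this state can be of Fubini type only if the two coordinates are independent. By Theorem \ref{thm:two}, it satisfies Jensen's inequality exactly when they are uncorrelated. For instance,
\[
\tfrac14\delta_{(-1,-1)}+\tfrac38\delta_{(1,-1/3)}+\tfrac38\delta_{(-1/3,1)}
\]
has barycenter $0$ and covariance $0$. It is not a classical laminate, since the separately convex function $(s+\frac13)_+(t+\frac13)_+$ vanishes on its support but not at $0$.
\end{eg}

\begin{eg}
Let $a,b$ be selfadjoint elements of a unital C*-algebra, and let $\mu$ be a ucp map with $\mu(ab)=\mu(a)\mu(b)$. Let $g\ge0$ be continuous and operator convex on a compact interval containing the spectrum of $b$. The function $Xg(Y)X$ is separately nc convex, so
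\[
\mu(a)\,g(\mu(b))\,\mu(a)\le\mu(a\,g(b)\,a).
\]
The case $g(s)=s^2$ appears in \cite[Example 5.2]{Hum} for free semicircular elements and conditionally free $\mu$.
\end{eg}

The proof of Theorem \ref{thm:sufficient} uses only unitary conjugations, finite direct sums and compressions. It therefore also works with finite matrices alone.

\begin{cor}\label{cor:xy}
Let $\mathcal K_1,\mathcal K_2$ be matrix convex sets of tuples of Hermitian matrices. Let $f$ be a Hermitian matrix-valued function on $\mathcal K_1\times\mathcal K_2$ that respects unitary equivalence and finite direct sums. Then $f$ is convex in each variable separately if and only if it is $xy$-convex, that is,
\[
f(V^*XV,V^*YV)\le V^*f(X,Y)V
\]
for every isometry $V$ with $V^*X_iY_jV=V^*X_iVV^*Y_jV$ for all $i,j$. No topological assumption on $f$, $\mathcal K_1$ or $\mathcal K_2$ is needed.
\end{cor}

\begin{proof}
By Lemma \ref{lem:two}, these isometries are exactly the arrowhead dilations. When $L$ is finite-dimensional, so are all the spaces in Proposition \ref{prop:laminate}, and the proof of Theorem \ref{thm:sufficient} applies unchanged. The converse is Lemma \ref{lem:elementary}.
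\end{proof}

\begin{rem}
It is stated in \cite[Remark 1.4]{BHM}, with reference to an appendix in the arXiv version of \cite{JKMMP2}, that separate convexity need not imply $xy$-convexity locally. Corollary \ref{cor:xy} shows that this cannot happen on a product of matrix convex sets. We have not checked the precise claim made in that appendix, but we recall that it concerns the polynomial
\[
q=X^2+Y^2+XY^2X+YX^2Y+2XYXY+2YXYX ,
\]
so we verify the corollary directly for $q$. It is symmetric in $X$ and $Y$, and it equals $Y^2+X(1-3Y^2)X+(XY+2YX)^*(XY+2YX)$. So it is separately convex for $\|X\|,\|Y\|\le3^{-1/2}$. Given an arrowhead dilation in this domain and $\xi\in H$, put $v=P_0^\perp XY\xi$ and $w=P_0^\perp YX\xi$. Then $P_2v=P_2XP_2Y\xi$ and $P_1w=P_1YP_1X\xi$. The difference between the two sides of Jensen's inequality at $\xi$ is
\begin{multline*}
\|P_1X\xi\|^2+\|P_2Y\xi\|^2+\|v\|^2+\|w\|^2+4\re\langle v,w\rangle\\
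\ge\|P_1X\xi\|^2-3\|P_1w\|^2+\|P_2Y\xi\|^2-3\|P_2v\|^2\ge0 .
\end{multline*}
\end{rem}

\subsection{Three or more variables}
In this subsection $K=\MIN([-2,2])^d$, with coordinate functions $X_l$, and the indices $1,2,3$ are read cyclically. The obstruction is elementary. If $v_l\in L_l\oplus L_{l+1}$ for $l=1,2,3$, then each $L_i$ contains a component of at most two of the vectors, so
\begin{equation}\label{eq:width}
\|v_1+v_2+v_3\|^2\le2\big(\|v_1\|^2+\|v_2\|^2+\|v_3\|^2\big).
\end{equation}
In particular, if the $v_l$ are unit vectors with pairwise inner products $t$, then $t\le1/2$.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take a Hilbert space $\C\Omega\oplus G\oplus R$. Here $\Omega$ is a unit vector, $G$ has an orthonormal basis $g_{j,s}$ ($1\le j\le3$, $1\le s\le m$), and $R$ contains unit vectors $r_1,r_2,r_3$ with pairwise inner products $t$. For $l=1,2,3$, define a partial isometry $T_l$ by
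\[
T_l\Omega=g_{l,1},\qquad T_lg_{j,s}=g_{j,s+1}\ \ (s<m),\qquad T_lg_{l+1,m}=r_l,
\]
with $T_l=0$ on the remaining basis vectors of $G$ and on $R$. Let $Y_l=T_l+T_l^*$ for $l\le3$, and $Y_l=0$ for $l>3$. Put $\mu_t=\langle\delta_Y(\cdot)\Omega,\Omega\rangle$.

Each $Y_l$ is a sum of rank-one operators built from vectors whose inner products are $0$, $1$ or $t$. So each moment is a polynomial in $t$ that does not depend on the choice of $R$. A factor $t$ can appear only along a path from $\Omega$ to $R$ and back, which takes at least $2m+2$ letters. This proves (a). By Corollary \ref{cor:scalar}, (b) asserts that $\mu_t$ is of arrowhead type exactly when $t\le1/2$.

Let $t\le1/2$. Choose $R$ with orthonormal basis $\{e_l,e_l':1\le l\le3\}$, and take
\[
r_l=\sqrt t\,(e_l+e_{l+1})+\sqrt{1-2t}\,e_l' .
\]
Put $L_0=\C\Omega$, $L_j=\spn\{g_{j,1},\ldots,g_{j,m},e_j,e_j'\}$ for $j\le3$, and $L_j=0$ for $j>3$. Each rank-one summand of $T_l$ is supported in $L_l+L_i$ for a single $i$. Hence \eqref{eq:arrow} holds.

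Conversely, suppose $\mu_t$ is represented by an arrowhead dilation $Z$ with $L_0=\C\Omega$. Identify the cyclic subspace of $\Omega$ for $Y$ with the one for $Z$. Write $g_{j,0}=0$. For distinct $j,l\le3$ and $s<m$ we have
\[
Y_j\Omega=g_{j,1},\qquad Y_lg_{j,s}=g_{j,s+1}+g_{j,s-1},\qquad Y_lg_{l+1,m}=r_l+g_{l+1,m-1}.
\]
So all these vectors lie in the cyclic subspace, and the same relations hold for $Z$. The vector $g_{j,1}$ lies in $L_0\oplus L_j$ and is orthogonal to $\Omega$, so it lies in $L_j$. If $g_{j,s-1},g_{j,s}\in L_j$, then $g_{j,s+1}\in L_j\oplus L_l$ for both choices of $l\ne j$, so $g_{j,s+1}\in L_j$. The last relation then gives $r_l\in L_l\oplus L_{l+1}$. By \eqref{eq:width}, $t\le1/2$.

Finally, a polynomial identity between moments and their conjugates that holds for all $t\le1/2$ also holds at $t=1$. Moreover, $\mu_0$ and $\mu_1$ agree up to order $2m+1$, and $m$ is arbitrary. This proves the last assertion.
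\end{proof}

\begin{eg}
For $m=1$ the failure is detected by a quartic polynomial. Let $p_l=X_lX_{l+1}$ and
\[
f=2\sum_{l=1}^3p_l^*p_l-(p_1+p_2+p_3)^*(p_1+p_2+p_3).
\]
Up to terms affine in $X_1$, this is $(p_1-p_3)^*(p_1-p_3)$. By cyclic symmetry, $f$ is separately nc convex. Since $p_l(Y)\Omega=r_l$, we get $\mu_t(f)=3-6t$, whereas $f(\bary(\mu_t))=f(0)=0$. Yet every $\mu_t$ vanishes on all nonempty words in distinct variables. So the obvious analogue of \eqref{eq:uncorrelated} is not sufficient when $d\ge3$.
\end{eg}

The same constructions apply to maps of Fubini type.

\begin{cor}\label{cor:fubini}
\leavevmode
\begin{itemize}
\item[(a)] Let $A_1,A_2$ be unital C*-algebras. A ucp map $\mu$ on $A_1\ast A_2$ is a norm limit of maps of Fubini type if and only if $\mu(gh)=\mu(g)\mu(h)$ for all $g\in A_1$ and $h\in A_2$.
\item[(b)] For $d\ge3$, no family of polynomial identities between moments characterizes the states of Fubini type on $C(\MIN([-2,2])^d)$.
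\end{itemize}
\end{cor}

\begin{proof}
Suppose a ucp map $\mu$ on $A_1\ast\cdots\ast A_d$ has a dilation $\pi$ satisfying \eqref{eq:full}. Apply Proposition \ref{prop:laminate} to the nc state spaces of the $A_l$, with $y_l=\pi|_{A_l}$. Each coordinate of $\hat y$ is a direct sum of unitary conjugates of $y_l$, so it is a representation of $A_l$. The chain in that proof is therefore a Fubini chain, and $\mu$ is a norm limit of maps of Fubini type. Together with Proposition \ref{prop:fubini} and Lemma \ref{lem:two}, this proves (a).

For (b), take $m=1$ and $t\le1/2$ above. For $l\le3$ we have $Y_l^3=Y_l$, and $Y_l^2$ is the sum of the rank-one projections onto $\Omega$, $g_{l,1}$, $g_{l+1,1}$ and $r_l$. So \eqref{eq:full} holds, and $\mu_t$ is a limit of states of Fubini type. An identity satisfied by all such states thus holds for $\mu_t$ when $t\le1/2$, and hence for $\mu_1$. But $\mu_1$ is not even of arrowhead type.
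\end{proof}

We close by showing that matrix-valued functions cannot be dropped from Theorem \ref{thm:main}.

\begin{eg}\label{eg:pauli}
Let $d=3$, $H=\C^2$ and $t=3^{-1/2}$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $r_1,r_2,r_3\in\C^3$ be unit vectors with pairwise inner products $t$. Put $R=\C^3\otimes\C^2$, and define isometries $B_l:H\to R$ by $B_l\eta=r_l\otimes\sigma_l\eta$. Let $J_l:H\to H_l$ be unitaries onto three further copies of $H$. On $H\oplus H_1\oplus H_2\oplus H_3\oplus R$, set
\[
T_l=J_l+B_lJ_{l+1}^*,\qquad Y_l=T_l+T_l^*,\qquad\mu=P_H\delta_Y|_H ,
\]
where all operators are extended by zero. The barycenter of $\mu$ is $0$.

\emph{The map $\mu$ is not of arrowhead type.} For $\eta\in H$ we have $Y_l\eta=J_l\eta$ and $Y_lJ_{l+1}\eta=B_l\eta$. In an arrowhead dilation, this forces $J_lH\subseteq L_l$, and then $B_lH\subseteq L_l\oplus L_{l+1}$. For a unit vector $\eta$, the unit vectors $B_l\sigma_l\eta=r_l\otimes\eta$ have pairwise inner products $t>1/2$. This contradicts \eqref{eq:width}.

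\emph{Every vector state of $\mu$ is of arrowhead type.} Let $\xi,\xi'$ be an orthonormal basis of $H$. Since $\sum_l\langle\sigma_l\xi,\xi\rangle^2=1$, we may assume by cyclic symmetry that $|\langle\sigma_2\xi,\xi\rangle|\le t$. Then $|\langle B_1\xi,B_3\xi\rangle|\le t^2=1/3$. Choose $b_1,b_3\in\C^2$ with $\|b_1\|^2=\|b_3\|^2=1/3$ and $\langle b_1,b_3\rangle=\langle B_1\xi,B_3\xi\rangle$. The assignment
\[
B_1\xi\mapsto(b_1,\sqrt2\,t\sigma_1\xi,0),\quad
B_2\eta\mapsto\tfrac1{\sqrt2}(0,\sigma_2\eta,\sigma_2\eta),\quad
B_3\xi\mapsto(b_3,0,\sqrt2\,t\sigma_3\xi),
\]
for $\eta\in H$, preserves inner products. It therefore extends to a unitary from $R$ onto $\C^2\oplus\C^2\oplus\C^2$. Thus $R=R_1\oplus R_2\oplus R_3$ with
\[
B_1\xi\in R_1\oplus R_2,\qquad B_2H\subseteq R_2\oplus R_3,\qquad B_3\xi\in R_3\oplus R_1 .
\]
Put $L_0=\C\xi$ and
\begin{gather*}
L_1=R_1\oplus\spn\{J_1\xi,\ \xi',\ J_2\xi'\},\qquad L_2=R_2\oplus\C J_2\xi,\\
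L_3=R_3\oplus\spn\{J_3\xi,\ J_3\xi',\ J_1\xi'\}.
\end{gather*}
The operator $T_l$ is the sum of the four rank-one operators $\eta\mapsto J_l\eta$ and $J_{l+1}\eta\mapsto B_l\eta$, for $\eta\in\{\xi,\xi'\}$. In each of them, either one of the two vectors lies in $L_l$, or both lie in $L_l+L_i$ for a single $i$. Hence \eqref{eq:arrow} holds.

By Theorem \ref{thm:sufficient}, $\langle\mu(f)\xi,\xi\rangle\ge f(0)$ for every unit vector $\xi$ and every scalar-valued separately nc convex $f$. So $\mu$ satisfies \eqref{eq:jensen} for all such $f$. By Theorem \ref{thm:order}, it fails \eqref{eq:jensen} for some separately nc convex function of size $2$.
\end{eg}

\end{document}
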